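\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}

\title{Uniform risk bounds for wavelet deconvolution\\ from Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Lounici and Nickl that wavelet deconvolution estimators attain, adaptively, the minimax sup-norm rate over H\"older balls of densities on the real line. By Bessel's inequality, the variances of all the empirical coefficients at level $j$ add up to at most a constant times $2^j$ times the bound on a single variance. A Chernoff argument can therefore be summed over the infinitely many coefficients. This replaces Littlewood--Paley theory, functions of bounded quadratic variation, Vapnik--Chervonenkis entropy, chaining and Talagrand's inequality. The estimators, assumptions and rates are unchanged, and the bounds hold for every sample size $n\ge2$. We also give a short proof of the matching lower bounds.
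\end{abstract}

\section{Introduction}

Let $Y_1,\dots,Y_n$ be independent copies of
\begin{equation}\label{model}
Y=X+\epsilon,
\end{equation}
where $X$ has an unknown bounded density $f$ on $\R$, and the error $\epsilon$ is independent of $X$ and has a known law $\varphi$. The observations have density $g=f*\varphi$, and the task is to estimate $f$. The attainable accuracy is governed by the smoothness of $f$ and the decay of the Fourier transform $F[\varphi]$. For pointwise and quadratic loss see Fan \cite{F91}, Pensky and Vidakovic \cite{PV99} and Comte, Rozenholc and Taupin \cite{CRT06}.

The rates for sup-norm loss on the whole line were found by Lounici and Nickl \cite{LN11}. Their main adaptation result, Theorem 4 in \cite{LN11}, says that if $|F[\varphi](t)|\ge C(1+t^2)^{-w/2}$, then hard thresholding in a band-limited wavelet basis achieves the rate $(\log n/n)^{s/(2s+2w+1)}$ for every H\"older exponent $s>0$. No tail condition on $f$ and no smoothness of $F[\varphi]$ is assumed. Rebelles \cite{R15} later obtained adaptive sup-norm rates in several dimensions. He uses a different estimator, a bounded error density and bounds on the derivatives of $1/F[\varphi]$.

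The difficulty is that each resolution level contains infinitely many empirical coefficients, and their errors have to be bounded simultaneously. Already without noise, Gin\'e and Nickl \cite{GN09} noted that Bernstein's inequality suffices for compactly supported densities, while empirical process methods appeared to be needed otherwise. The proof in \cite{LN11} takes that route. It bounds a homogeneous Besov norm of the deconvolved wavelets by Littlewood--Paley theory, deduces that they have bounded quadratic variation, and concludes that their translates form a class of Vapnik--Chervonenkis type. An entropy moment bound and Talagrand's inequality are then applied to this class.

In this article we show that orthonormality of the translates is enough. At a fixed point, the values of the deconvolved wavelets are the coefficients of a single $L^2$ function in an orthonormal system. Bessel's inequality therefore bounds the sum of their squares, and hence the sum of the variances (Lemma~\ref{bessel}). If the exponential in Chernoff's method is replaced by $\cosh u-1$, which vanishes at zero, each coefficient contributes in proportion to its variance, and the contributions can be added (Lemma~\ref{maximal}). The result is a bound on a truncated mean. Together with one deterministic inequality for hard thresholding, it gives the adaptation theorem.

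Both devices have earlier sources. A square-sum bound of the kind in Lemma~\ref{bessel} gives the variance term in the $L^2$ analysis of \cite{CRT06} for the Shannon basis. Lemma~\ref{maximal} is a diagonal version of the ``intrinsic dimension'' Bernstein inequalities of Hsu, Kakade and Zhang \cite{HKZ12} and Minsker \cite{M17}; see also Tropp \cite[Chapter 7]{T15}. Its proof follows Minsker's, but needs no matrix analysis. The comparison of coefficients with the threshold is in the tradition of Donoho, Johnstone, Kerkyacharian and Picard \cite{DJKP96}. Our contribution is to observe that these devices make the entropy argument unnecessary.

We prove Theorems 1--4 of \cite{LN11}, with the same numbering, and the deviation bounds in Propositions 1 and 2 of that paper. Apart from the existence and standard properties of Meyer wavelets \cite{M92}, we use only basic Fourier analysis and probability. The supplementary results of \cite{LN11} on supersmooth densities and confidence bands are not treated.

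\section{Main results}

We write $F[h](t)=\int h(x)e^{-itx}\,dx$, and similarly for measures. The \emph{spectrum} of $h$ is the support of $F[h]$. For a function $\chi$, a real number $j$ and $k\in\Z$, put $\chi_{jk}(x)=2^{j/2}\chi(2^jx-k)$.

Let $\phi^M,\psi^M$ be the Meyer scaling function and wavelet. They are real Schwartz functions with spectra in $\{|t|\le4\pi/3\}$ and $\{2\pi/3\le|t|\le8\pi/3\}$, respectively. For $s,L>0$, the H\"older ball $B(s,L)$ consists of the bounded probability densities $f$ such that
\[
\|f\|_{s,\infty,\infty}:=\sup_{k\in\Z}|\langle f,\phi^M_{0k}\rangle|
+\sup_{l=0,1,\dots}\ \sup_{k\in\Z}\,2^{l(s+1/2)}|\langle f,\psi^M_{lk}\rangle|\le L .
\]
These densities have continuous versions, which we always use.

\subsection{Minimax lower bounds}

Let $R_n(B(s,L))=\inf_{\tilde f_n}\sup_{f\in B(s,L)}E\|\tilde f_n-f\|_\infty$, where $\tilde f_n$ ranges over all estimators based on $Y_1,\dots,Y_n$. The following condition is used only for the lower bounds.

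\begin{condition}\label{lbc}
For some $C,C',\alpha>0$, $w,w'\in\R$ and $t_1,c_0\ge0$, the function $F[\varphi]$ is differentiable on $\{|t|>t_1\}$ and satisfies there
\[
|F[\varphi](t)|\le C(1+t^2)^{-w/2}e^{-c_0|t|^\alpha},\qquad
|F[\varphi]'(t)|\le C'(1+t^2)^{-w'/2}e^{-c_0|t|^\alpha}.
\]
\end{condition}

\begin{theorem}\label{lower}
Assume Condition~\ref{lbc} and let $s,L>0$. There is $c>0$ such that, for all $n\ge2$,
\[
R_n(B(s,L))\ge c
\begin{cases}
(\log n)^{-s/\alpha}&\text{if }c_0>0,\\
(\log n/n)^{s/(2s+2w+1)}&\text{if }c_0=0\text{ and }w'\ge w\ge0.
\end{cases}
\]
\end{theorem}

The constant $c$ depends on $s,L$, the constants in Condition~\ref{lbc}, and a number $R$ with $\varphi([-R,R])\ge1/2$. The last dependence is not displayed in \cite{LN11}, but it enters the proof there in the same way, through a lower bound on a Cauchy density convolved with $\varphi$.

\subsection{Uniform fluctuations of the empirical coefficients}

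The estimators may be built from any basis of the following kind, for instance the Meyer basis.

\begin{condition}\label{wav}
The real functions $\phi,\psi$ are the scaling function and wavelet of an orthonormal multiresolution analysis. For some $0<a'<a$, their spectra lie in $\{|t|\le a\}$ and $\{a'\le|t|\le a\}$, respectively. Moreover, $c(\chi):=\sup_x\sum_k|\chi(x-k)|<\infty$ for $\chi=\phi,\psi$.
\end{condition}

In particular $\phi,\psi\in L^1\cap L^\infty$, and for $\chi=\phi,\psi$ and every bounded sequence $(b_k)$,
\begin{equation}\label{synth}
\Bigl\|\sum_k b_k\chi_{jk}\Bigr\|_\infty\le c(\chi)\,2^{j/2}\sup_k|b_k| .
\end{equation}
Put
\[
I_j=[-2^ja,2^ja],\qquad \delta_j=\min_{t\in I_j}|F[\varphi](t)|,\qquad
G=\max(1,\|g\|_\infty^{1/2}),\qquad j'=\max(1,j).
\]
When $\delta_j>0$, define the deconvolved wavelets
\begin{equation}\label{defh}
h^\chi_{jk}(y)=\frac1{2\pi}\int_{I_j}F[\chi_{jk}](t)\,\frac{e^{ity}}{\overline{F[\varphi](t)}}\,dt .
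\end{equation}
They are real by Hermitian symmetry. We estimate $\alpha_{jk}=\langle f,\phi_{jk}\rangle$ and $\beta_{jk}=\langle f,\psi_{jk}\rangle$ by
\[
\hat\alpha_{jk}=\frac1n\sum_{m=1}^nh^\phi_{jk}(Y_m),\qquad
\hat\beta_{jk}=\frac1n\sum_{m=1}^nh^\psi_{jk}(Y_m),
\]
and the projection $K_jf=\sum_k\alpha_{jk}\phi_{jk}$ by
\begin{equation}\label{linear}
f_n(x,j)=\sum_k\hat\alpha_{jk}\phi_{jk}(x).
\end{equation}
These are the estimators of \cite{LN11}, whose functions $\tilde\phi_{jk},\tilde\psi_{jk}$ equal $2^{-j/2}h^\phi_{jk},2^{-j/2}h^\psi_{jk}$. The next two lemmas take the place of the empirical process theory used there.

\begin{lemma}\label{bessel}
Assume Condition~\ref{wav} and $\delta_j>0$. For $\chi=\phi,\psi$, all $k\in\Z$ and all $y\in\R$,
\[
Eh^\chi_{jk}(Y)=\langle f,\chi_{jk}\rangle,\qquad
Eh^\chi_{jk}(Y)^2\le\frac{G^2}{\delta_j^2},\qquad
\sum_{k\in\Z}h^\chi_{jk}(y)^2\le\frac a\pi\,\frac{2^j}{\delta_j^2}.
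\]
\end{lemma}

\begin{lemma}\label{maximal}
Let $B,\sigma>0$, and let $h_k$, $k\in\Z$, be real measurable functions with $\sum_kh_k(y)^2\le B^2$ for all $y$ and $Eh_k(Y)^2\le\sigma^2$ for all $k$. Put
\[
Z_k=\frac1n\sum_{m=1}^n\bigl(h_k(Y_m)-Eh_k(Y)\bigr),\qquad \Delta=\sup_k|Z_k| .
\]
If $t\ge1$ and $x\ge\max(3\sigma\sqrt{t/n},\,6Bt/n)$, then
\[
E\bigl[\Delta1_{\Delta\ge x}\bigr]\le x\,\frac{B^2}{\sigma^2}\,e^{-t}.
\]
\end{lemma}

Write $\Delta^\phi_j=\sup_k|\hat\alpha_{jk}-\alpha_{jk}|$ and $\Delta^\psi_j=\sup_k|\hat\beta_{jk}-\beta_{jk}|$, and set
\[
\rho_j(t)=\frac A{\delta_j}\biggl(G\sqrt{\frac tn}+\frac{2^{j/2}t}{n}\biggr),\qquad A=6(2+a)^{3/2}.
\]

\begin{proposition}\label{fluct}
Assume Condition~\ref{wav}. Let $f$ be bounded, $n\ge1$, $j\in\R$ and $\delta_j>0$. For $\chi=\phi,\psi$, $t\ge j'$ and $x\ge\rho_j(t)$,
\begin{equation}\label{trunc}
E\bigl[\Delta^\chi_j1_{\Delta^\chi_j\ge x}\bigr]\le xe^{-t}.
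\end{equation}
Consequently, for $t\ge j'$ and $1\le p<\infty$,
\begin{equation}\label{tail}
\Pr\{\Delta^\chi_j\ge\rho_j(t)\}\le e^{-t},\qquad
\bigl(E(\Delta^\chi_j)^p\bigr)^{1/p}\le C_p\,\rho_j(j'),
\end{equation}
where $C_p$ depends only on $p$.
\end{proposition}

By Lemma~\ref{bessel} and \eqref{synth}, we have $Ef_n(\cdot,j)=K_jf$ and
\begin{equation}\label{lindev}
\|f_n(\cdot,j)-K_jf\|_\infty\le c(\phi)2^{j/2}\Delta^\phi_j .
\end{equation}
Thus \eqref{tail} with $t=(1+u)j'$, $u>0$, gives Propositions 1 and 2 of \cite{LN11}.

\subsection{Optimal estimation over H\"older classes}

For severely ill-posed problems, one resolution level serves for all $s$.

\begin{theorem}\label{severe}
Assume Condition~\ref{wav} and $|F[\varphi](t)|\ge Ce^{-c_0|t|^\alpha}$ on $\R$, where $C,c_0,\alpha>0$. Let $j_n=\alpha^{-1}\log_2(\nu\log n)$ with $0<c_0a^\alpha\nu<1/2$. Then, for all $s,L>0$ and $n\ge2$,
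\[
\sup_{f\in B(s,L)}E\|f_n(\cdot,j_n)-f\|_\infty\le D(\log n)^{-s/\alpha},
\]
where $D$ depends only on $s,L,\phi,\psi,c_0,C,\alpha,\nu$.
\end{theorem}

In the moderately ill-posed case we assume that, for some $C>0$ and $w\ge0$,
\begin{equation}\label{poly}
|F[\varphi](t)|\ge C(1+t^2)^{-w/2},\qquad t\in\R .
\end{equation}

\begin{theorem}\label{moderate}
Assume Condition~\ref{wav} and \eqref{poly}. Let $s,L>0$ and $2^{j_n}\simeq(n/\log n)^{1/(2s+2w+1)}$. Then, for all $n\ge2$,
\[
\sup_{f\in B(s,L)}E\|f_n(\cdot,j_n)-f\|_\infty\le D\Bigl(\frac{\log n}n\Bigr)^{s/(2s+2w+1)},
\]
where $D$ depends only on $s,L,\phi,\psi,w,C$ and the constants implicit in $\simeq$.
\end{theorem}

Thresholding removes the need to know $s$. Choose a positive integer $j_1$ and thresholds $\tau_l$ by
\[
\Bigl(\frac n{\log n}\Bigr)^{1/(2w+1)}\le2^{j_1}\le2\Bigl(\frac n{\log n}\Bigr)^{1/(2w+1)},
\qquad \tau_l=\kappa'G\,2^{lw}\sqrt{\frac{\log n}n},
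\]
and let
\[
f_n^T=f_n(\cdot,0)+\sum_{l=0}^{j_1-1}\sum_k\hat\beta_{lk}1_{|\hat\beta_{lk}|>\tau_l}\psi_{lk}.
\]

\begin{theorem}\label{main}
Assume Condition~\ref{wav} and \eqref{poly}, and fix any $\kappa'\ge10A(1+a^2)^{w/2}/C$. Then, for all $s,L>0$ and $n\ge2$,
\[
\sup_{f\in B(s,L)}E\|f_n^T-f\|_\infty\le D\Bigl(\frac{\log n}n\Bigr)^{s/(2s+2w+1)},
\]
where $D$ depends only on $s,L,\phi,\psi,w,C$ and $\kappa'$.
\end{theorem}

\subsection{An extension: estimating the threshold}\label{ext}

The threshold involves $G$, and it is remarked in \cite{LN11} that this quantity can be estimated. The proof of Theorem~\ref{main} accommodates this with little change. Let $g_n$ be the ordinary wavelet estimator of $g$, that is, \eqref{linear} computed with $1$ in place of $F[\varphi]$, at the level given by $2^j=\sqrt n$.

\begin{corollary}\label{data}
Theorem~\ref{main} remains true if $G$ is replaced by $\hat G=(1+\|g_n\|_\infty)^{1/2}$ in the definition of $\tau_l$.
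\end{corollary}

\section{Proofs}

The symbol $\lesssim$ denotes an inequality up to a constant that depends only on the parameters allowed in the statement being proved.

\subsection{Proof of Theorem \ref{lower}}

As in \cite{LN11}, we perturb a Cauchy density by single wavelets, and use a weighted Plancherel identity in the manner of \cite{F91}. The testing step is the standard second-moment argument. In this subsection $\phi,\psi$ are the Meyer pair.

Let $f_0(x)=\eta/(\pi(\eta^2+x^2))$ with $\eta\ge1$, so that $F[f_0](t)=e^{-\eta|t|}$. Then $|\langle f_0,\phi_{0k}\rangle|\le\|\phi\|_1/(\pi\eta)$ and, by Plancherel's theorem,
\[
2^{l(s+1/2)}|\langle f_0,\psi_{lk}\rangle|
\le\frac{2^{ls}\|\psi\|_1}{2\pi}\int_{|t|\ge2^l}e^{-\eta|t|}\,dt
\le\frac{\|\psi\|_1}{\pi\eta}\,2^{ls}e^{-2^l}.
\]
We may therefore fix $\eta$ such that $\|f_0\|_{s,\infty,\infty}\le L/2$. For an integer $j\ge1$ with $2^j>t_1$, and $0<b\le L/2$, put
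\[
f_k=f_0+\gamma\psi_{jk},\qquad \gamma=b\,2^{-j(s+1/2)},\qquad k=1,\dots,2^j .
\]
We have $\int\psi=0$ and
\[
|\gamma\psi_{jk}(x)|\lesssim\frac b{1+(x-2^{-j}k)^2}\lesssim bf_0(x).
\]
Hence $f_k\in B(s,L)$ if $b$ is small enough, independently of $j$. For $k\ne k'$,
\[
\gamma=\langle f_k-f_{k'},\psi_{jk}\rangle\le2^{-j/2}\|\psi\|_1\|f_k-f_{k'}\|_\infty,
\]
so the $f_k$ are $2r$-separated, where $r=b\,2^{-js}/(2\|\psi\|_1)$.

Let $g_k=f_k*\varphi$, $u_k=\psi_{jk}*\varphi$ and $m_j=\sup_{|t|\ge2^j}(|F[\varphi](t)|+|F[\varphi]'(t)|)$. Note that $\int u_k=0$ and $g_0(y)\ge\frac12\min_{|z|\le R}f_0(y-z)\gtrsim(1+y^2)^{-1}$. The function $F[u_k]=F[\psi_{jk}]F[\varphi]$ is Lipschitz and has compact support in $\{|t|>2^j\}$. Plancherel's theorem and the product rule give
\[
\int\frac{u_k^2}{g_0}\lesssim\int(1+y^2)u_k(y)^2\,dy
=\frac1{2\pi}\int\bigl(|F[u_k]|^2+|F[u_k]'|^2\bigr)
\le3m_j^2\int(1+x^2)\psi_{jk}(x)^2\,dx\lesssim m_j^2,
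\]
where the last step uses $0<2^{-j}k\le1$.

Put $N=(n/\log n)^{1/(2s+2w+1)}$ if $c_0=0$, and $N=(c_0^{-1}\log n)^{1/\alpha}$ if $c_0>0$. Take the least $j\ge1$ with $2^j>\max(t_1,N)$. Since $N$ is bounded away from zero for $n\ge2$, we have $2^j\lesssim N$. If $c_0=0$, then $m_j\lesssim2^{-jw}$, so $n\gamma^2m_j^2\lesssim b^2\log n\lesssim b^2j$. If $c_0>0$, then $m_j^2\lesssim\exp(-c_02^{j\alpha})\le1/n$, so again $n\gamma^2m_j^2\lesssim b^2j$. For a small enough $b$, independent of $n$, it follows that
\[
\Bigl(\int\frac{g_k^2}{g_0}\Bigr)^n=\Bigl(1+\gamma^2\int\frac{u_k^2}{g_0}\Bigr)^n\le2^{j/2},\qquad k=1,\dots,2^j.
\]

Let $P_k$ be the law of the sample under $f_k$. For any estimator $\tilde f_n$, the $2^j$ events $S_k=\{\|\tilde f_n-f_k\|_\infty<r\}$ are disjoint, so one of them has $P_0(S_k)\le2^{-j}$. For this $k$, the Cauchy--Schwarz inequality gives $P_k(S_k)^2\le2^{-j}2^{j/2}\le2^{-1/2}$. The risk at $f_k$ is thus at least $(1-2^{-1/4})r\gtrsim N^{-s}$. \qed

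\subsection{Proofs of the fluctuation bounds}

\begin{proof}[Proof of Lemma \ref{bessel}]
Since $Ee^{itY}=\overline{F[f](t)F[\varphi](t)}$, the first claim follows from \eqref{defh} and the theorems of Fubini and Plancherel. Plancherel's theorem also gives $\|h^\chi_{jk}\|_2\le\delta_j^{-1}$, which implies the second. Finally, the functions $F[\chi_{jk}]$, $k\in\Z$, are orthonormal in $L^2(I_j,dt/2\pi)$, and $h^\chi_{jk}(y)$ is the inner product of $F[\chi_{jk}]$ with $t\mapsto e^{-ity}/F[\varphi](t)$. By Bessel's inequality,
\[
\sum_kh^\chi_{jk}(y)^2\le\frac1{2\pi}\int_{I_j}\frac{dt}{|F[\varphi](t)|^2}\le\frac a\pi\,\frac{2^j}{\delta_j^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{maximal}]
Let $v_k=\operatorname{Var}h_k(Y)$, so that $v_k\le\sigma^2$ and $\sum_kv_k\le B^2$. Put $\lambda=3t/(nx)$. The assumption on $x$ says that $2B\lambda\le1$ and $n\lambda^2\sigma^2\le t$. Since $|h_k-Eh_k(Y)|\le2B$, and $e^u\le1+u+u^2$ for $|u|\le1$,
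\[
Ee^{\pm\lambda nZ_k}\le(1+\lambda^2v_k)^n\le e^{tv_k/\sigma^2}\le1+\frac{v_k}{\sigma^2}(e^t-1).
\]
The last step is convexity of the exponential on $[0,t]$. With $\Phi(u)=\cosh u-1\ge0$, we obtain
\[
E\Phi(\lambda n\Delta)\le\sum_kE\Phi(\lambda nZ_k)\le\frac{B^2}{\sigma^2}(e^t-1).
\]
Now $\Phi(u)/u$ increases on $(0,\infty)$, and $\lambda nx=3t$. On the event $\{\Delta\ge x\}$ we therefore have
\[
\Phi(\lambda n\Delta)\ge\frac\Delta x\,\Phi(3t)\ge\frac\Delta x\Bigl(\frac{e^{3t}}2-1\Bigr)\ge\frac\Delta x\,e^t(e^t-1),
\]
because $e^t\ge2$. The last two displays prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fluct}]
By Lemma~\ref{bessel}, we may apply Lemma~\ref{maximal} with $\sigma=G/\delta_j$, $B^2=(a/\pi)2^j/\delta_j^2$ and $(2+a)t$ in place of $t$. The choice of $A$ makes every $x\ge\rho_j(t)$ admissible. Since $t\ge j'$, we have $B^2/\sigma^2\le a2^j\le e^{(1+a)t}$, and \eqref{trunc} follows. Dividing by $x=\rho_j(t)$ gives the tail bound in \eqref{tail}. For $u\ge1$ we have $u\rho_j(j')\ge\rho_j(uj')$, so $\Pr\{\Delta^\chi_j\ge u\rho_j(j')\}\le e^{-u}$. Integration in $u$ gives the moment bound.
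\end{proof}

\subsection{Proofs of Theorems \ref{severe} and \ref{moderate}}

We first record the standard approximation bounds: for $f\in B(s,L)$ and all real $l,j$,
\begin{equation}\label{bias}
G\lesssim1,\qquad \sup_k|\beta_{lk}|\lesssim2^{-l(s+1/2)},\qquad \|f-K_jf\|_\infty\lesssim2^{-js}.
\end{equation}
To verify them, expand $f\in L^2$ in the Meyer basis as $f=\sum_{m\ge-1}f^{(m)}$. Here $f^{(-1)}$ is the scaling part and $f^{(m)}$, $m\ge0$, is the wavelet part at level $m$. The spectrum of $f^{(m)}$ lies in $\{|t|\le2^m8\pi/3\}$, and $\|f^{(m)}\|_\infty\lesssim2^{-ms}$ by \eqref{synth}. Hence $\|g\|_\infty\le\|f\|_\infty\lesssim1$. Next, $\psi_{lk}$ is orthogonal to $f^{(m)}$ unless $2^m8\pi/3>2^la'$. Summing over the remaining $m$ gives $|\beta_{lk}|\lesssim\|\psi_{lk}\|_12^{-ls}\lesssim2^{-l(s+1/2)}$. Finally, $f-K_jf=\sum_{m\ge0}\sum_k\beta_{j+m,k}\psi_{j+m,k}$, because a dilate of an orthonormal basis is again one. So \eqref{synth} gives the third bound.

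From \eqref{tail}, \eqref{lindev} and \eqref{bias},
\begin{equation}\label{risk}
E\|f_n(\cdot,j)-f\|_\infty\lesssim2^{-js}+\frac1{\delta_j}\biggl(\sqrt{\frac{2^jj'}n}+\frac{2^jj'}n\biggr).
\end{equation}
In Theorem~\ref{severe}, the first term is $(\nu\log n)^{-s/\alpha}$. Since $\delta_{j_n}\ge Cn^{-c_0a^\alpha\nu}$, the second is at most a constant times $n^{c_0a^\alpha\nu-1/2}(\log n)^{2/\alpha}$, which is of smaller order.

In Theorem~\ref{moderate}, we have $\delta_{j_n}^{-1}\lesssim2^{j_nw}$, $j_n'\lesssim\log n$ and $2^{j_n}j_n'/n\lesssim1$. Both terms in \eqref{risk} are then at most a constant times $(\log n/n)^{s/(2s+2w+1)}$. \qed

\subsection{Proof of Theorem \ref{main}}

For real $\beta,z$ and $\tau>0$,
\begin{equation}\label{hard}
\bigl|(\beta+z)1_{|\beta+z|>\tau}-\beta\bigr|\le\min(|\beta|,2\tau)+3|z|1_{|z|\ge\tau/2}.
\end{equation}
Indeed, the left side is always at most $\tau+|z|$, which settles the case $|z|\ge\tau/2$. Suppose that $|z|<\tau/2$. If $|\beta+z|>\tau$, the left side equals $|z|<\tau/2<|\beta|$. Otherwise it equals $|\beta|\le3\tau/2$.

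Apply \eqref{hard} with $\beta=\beta_{lk}$ and $z=\hat\beta_{lk}-\beta_{lk}$. Together with \eqref{synth} and \eqref{bias}, this gives
\begin{equation}\label{split}
\|f_n^T-f\|_\infty\lesssim\Delta^\phi_0+2^{-j_1s}
+\sum_{l=0}^{j_1-1}\min(2^{-ls},2^{l/2}\tau_l)
+\sum_{l=0}^{j_1-1}2^{l/2}\Delta^\psi_l1_{\Delta^\psi_l\ge\tau_l/2}.
\end{equation}
Put $\theta=\sqrt{(\log n)/n}<1$, so that the claimed rate is $r_n=\theta^{s/(s+w+1/2)}\ge\theta$. By \eqref{tail}, $E\Delta^\phi_0\lesssim n^{-1/2}\lesssim r_n$. Also $2^{-j_1s}\le\theta^{s/(w+1/2)}\le r_n$. Splitting the first sum where $2^{l(s+w+1/2)}=1/\theta$ leaves two geometric series, whence
\[
\sum_{l=0}^{j_1-1}\min(2^{-ls},2^{l/2}\tau_l)\lesssim\sum_{l\ge0}\min\bigl(2^{-ls},\theta2^{l(w+1/2)}\bigr)\lesssim r_n .
\]

It remains to bound the mean of the last sum. For $0\le l<j_1$, the choice of $j_1$ gives $\theta2^{l(w+1/2)}\le1$. In particular $2^{l/2}\theta\le1$ and $2^l\le n^2$, so $l'\le3\log n$. By \eqref{poly}, $\delta_l^{-1}\le C^{-1}(1+a^2)^{w/2}2^{lw}$. It follows that
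\begin{equation}\label{thr}
\rho_l(3\log n)=\frac A{\delta_l}\bigl(\sqrt3\,G\theta+3\cdot2^{l/2}\theta^2\bigr)\le\frac{5AG\theta}{\delta_l}\le\frac{\tau_l}2,
\qquad\text{and}\qquad\sum_{l=0}^{j_1-1}2^{l/2}\tau_l\lesssim1 .
\end{equation}
We can thus use \eqref{trunc} with $t=3\log n$ and $x=\tau_l/2$. The mean of the last sum in \eqref{split} is at most $n^{-3}\sum_{l<j_1}2^{l/2}\tau_l\lesssim n^{-3}\lesssim r_n$. \qed

\subsection{Proof for Section \ref{ext}}

\begin{proof}[Proof of Corollary \ref{data}]
Convolution with $\varphi$ enlarges neither the spectrum nor the sup-norm of $f^{(m)}$, so the proof of \eqref{bias} gives $\|g-K_jg\|_\infty\lesssim2^{-js}$. Apply \eqref{tail} and \eqref{lindev} to the model without noise in which the unknown density is $g$. With $p=\max(5,2/s)$, we get
\[
E\|g_n-g\|_\infty^p\lesssim(n^{-s/2}+n^{-1/5})^p\lesssim1/n .
\]
Hence $E\hat G\lesssim1$ and $\Pr\{\hat G<G\}\le\Pr\{\|g_n-g\|_\infty>1\}\lesssim1/n$.

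Inequality \eqref{split} holds for every realization of the sample, so it remains valid with the thresholds $\hat\tau_l=(\hat G/G)\tau_l$. Its first sum is then multiplied by at most $\hat G$. In its last sum, use
\[
1_{\Delta^\psi_l\ge\hat\tau_l/2}\le1_{\Delta^\psi_l\ge\tau_l/2}+1_{\hat G<G}.
\]
By the Cauchy--Schwarz inequality, \eqref{tail} and \eqref{thr}, the additional term has mean at most a constant times
\[
n^{-1/2}\sum_{l=0}^{j_1-1}2^{l/2}\rho_l(l')\le n^{-1/2}\sum_{l=0}^{j_1-1}2^{l/2}\tau_l\lesssim n^{-1/2}\lesssim r_n.\qedhere
\]
\end{proof}

\end{document}
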